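# Dynamic Density Response of Trapped Quantum Gases to All Orders Beyond the Random Phase Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density response function and the dynamic structure factor of a trapped interacting gas are expanded about the random phase approximation (RPA) to every order in $1/N$, with proven bounds on the remainder in real time. The expansion holds for fermions at positive temperature and for uncondensed bosons, in any dimension and at any mean-field coupling strength. The pair potential is bounded and has a non-negative Fourier transform. The error grows only as a power of time. The familiar first-order self-energy and exchange terms are the weak-coupling limit of the first correction, which is given in full.

## INTRODUCTION

Bala, Bosse and Pathak [1] wrote the density response of an inhomogeneous quantum gas as $(\chi_0+\chi_1)[1-V(\chi_0+\chi_1)]^{-1}$, with self-energy and exchange kept to first order in $\chi_1$. This extends the electron gas result of Geldart and Taylor [2]. It rests on a factorization of higher Green's functions whose error was not estimated. Further diagrams are known formally [3, 4]. Rigorous mean-field expansions exist for static quantities [5] and for the evolution of specially prepared states [6, 7], and classical equilibrium fluctuations have been treated at low order [8, 9].

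In this paper we solve the equation of motion in the interacting Gibbs state without any factorization. We obtain the response to all orders in $1/N$ and bound the error of every truncation. The final formula, Eq. (20), has the form found in [1], but is accurate to any prescribed power of $1/N$.

## THEORETICAL FORMALISM

**The model.** The particles move in $\mathbb R^d$ and have $g$ spin components. We put $\eta=1$ for bosons and $\eta=-1$ for fermions. Let $\rho(a)$ be the second quantization of a one-particle operator $a$, and $\rho(\mathbf r)$ the density. The Hamiltonian is

$$H=\rho\Big(\frac{\mathbf p^2}{2m}+U-\mu\Big)+\frac12\iint V(\mathbf r-\mathbf r')\rho(\mathbf r)\rho(\mathbf r')\,d\mathbf r\,d\mathbf r'. \tag{1}$$

The self-interaction included here only shifts $\mu$ by $V(0)/2$. The trap $U$ is real, locally bounded, and grows at least as a positive power of $|\mathbf r|$. The Fourier transform $\hat V$ is a finite, even, non-negative measure with finite second moment. Hence

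$$V(\mathbf r-\mathbf r')=V(0)\int_\alpha u_\alpha(\mathbf r)u_\alpha(\mathbf r'),\qquad u_\alpha=\sqrt2\cos(\mathbf k\cdot\mathbf r+\vartheta).$$

Here $\int_\alpha$ averages over $\alpha=(\mathbf k,\vartheta)$ with a probability measure $\nu$, under which $\vartheta$ is uniform and $\mathbf k$ has weight proportional to $\hat V$.

Let $h$ solve the Hartree equation

$$h=\frac{\mathbf p^2}{2m}+U-\mu+V*n_\gamma,\qquad \gamma=(e^{\beta h}-\eta)^{-1},$$

where $n_\gamma$ is the density of $\gamma$. We define

$$N=\operatorname{Tr}\gamma,\quad \epsilon=N^{-1/2},\quad \operatorname{tr}=N^{-1}\operatorname{Tr},\quad J=NV(0),\quad \Omega^2=\frac1{m\beta}\int_\alpha \mathbf k^2 ,$$

and assume

$$N\ge1,\qquad \beta J\le\kappa_0,\qquad \|e^{-\beta h}\|\le z_0. \tag{2}$$

The numbers $\kappa_0$ and $z_0$ are arbitrary, except that $z_0<1$ for bosons. Unless stated otherwise, constants $C$ depend only on $\kappa_0$, $z_0$ and the integer orders involved.

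With the fluctuation operators $\Phi(a)=\epsilon[\rho(a)-\operatorname{Tr}\gamma a]$, we have, up to an additive constant,

$$H=\rho(h)+W,\qquad W=\frac J2\int_\alpha\Phi(u_\alpha)^2\ge0 .$$

Brackets $\langle\cdot\rangle$ denote the grand canonical average for $H$, and $\langle\cdot\rangle_h$ that for $\rho(h)$. For bounded $a,b$ and $t\ge0$, the retarded response and the correlation function are

$$\chi_{ab}(t)=-\frac{iN}{\hbar}\langle[\Phi(a;t),\Phi(b)]\rangle,\qquad S_{ab}(t)=N\big[\langle\Phi(a;t)\Phi(b)\rangle-\langle\Phi(a)\rangle\langle\Phi(b)\rangle\big],$$

where $\Phi(a;t)=e^{itH/\hbar}\Phi(a)e^{-itH/\hbar}$. For $a=b^\dagger=e^{-i\mathbf q\cdot\mathbf r}$, the Fourier transform of $S_{ab}$ is the dynamic structure factor.

**Equation of motion.** For both statistics,

$$[\Phi(a),\Phi(b)]=\operatorname{tr}\gamma[a,b]+\epsilon\,\Phi([a,b]). \tag{3}$$

Therefore

$$\frac i\hbar[H,\Phi(a)]=\Phi(La)+\epsilon\,Q\Phi(a), \tag{4}$$

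where

$$La=L_0a+J\int_\alpha\varphi_\alpha(a)u_\alpha,\qquad L_0a=\frac i\hbar[h,a],\qquad \varphi_\alpha(a)=\frac i\hbar\operatorname{tr}\gamma[u_\alpha,a],$$

$$Q\Phi(a)=\frac J2\int_\alpha\Big\{\Phi(u_\alpha),\Phi\Big(\frac i\hbar[u_\alpha,a]\Big)\Big\}.$$

The group $e^{tL}$ is defined on bounded operators by the Volterra equation

$$e^{tL}a=e^{tL_0}a+J\int_0^tds\int_\alpha\varphi_\alpha(e^{sL}a)\,e^{(t-s)L_0}u_\alpha. \tag{5}$$

We first show that it grows at most linearly:

$$\|e^{tL}a\|\le C\,G(t)\|a\|,\qquad G(t)=1+\Omega|t|. \tag{6}$$

Let $e_i$ and $n_i$ be the eigenvalues of $h$ and $\gamma$. In their eigenbasis introduce the Kubo–Mori product [10]

$$(a,b)=\frac1N\sum_{ij}\overline{a_{ij}}\,b_{ij}\,\frac{n_j-n_i}{\beta(e_i-e_j)} .$$

The weight is the logarithmic mean of $n_i(1+\eta n_j)$ and $n_j(1+\eta n_i)$, which also defines it for $e_i=e_j$. It is positive and at most $C(n_i+n_j)$, so $(a,a)\le C\|a\|^2$.

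The operator $L_0$ is skew-adjoint for this product, and $\varphi_\alpha(a)=-\beta(L_0u_\alpha,a)$. The $f$-sum rule gives

$$\int_\alpha(L_0u_\alpha,L_0u_\alpha)=\frac1{m\beta}\int_\alpha\operatorname{tr}\gamma|\nabla u_\alpha|^2=\Omega^2 .$$

Moreover $L=(1+\beta JB)L_0$, where $Ba=\int_\alpha u_\alpha(u_\alpha,a)$ and $0\le B\le C$. Thus $e^{tL}$ preserves the equivalent product $(\cdot,(1+\beta JB)^{-1}\cdot)$. By the Cauchy–Schwarz inequality, $\int_\alpha|\varphi_\alpha(e^{sL}a)|\le C\beta\Omega\|a\|$ for all $s$. Inserting this in Eq. (5) proves Eq. (6).

**Solution of the hierarchy.** A polynomial of degree $l$ will mean an expression $A=\int\Phi(c_1)\cdots\Phi(c_l)\,d\lambda$, with the $c_i$ depending on the integration variable. Its weight is $|A|=\int\prod_i\|c_i\|\,d|\lambda|$. We let $Q$ act on products by the Leibniz rule, so that $|QA|\le4l(J/\hbar)|A|$. We let $e^{tL}$ act on every factor. Define

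$$A_0(t)=\Phi(e^{tL}a),\qquad A_j(t)=\int_0^te^{(t-s)L}QA_{j-1}(s)\,ds. \tag{7}$$

Then $A_j$ has degree $j+1$, and for every $n\ge1$

$$\Phi(a;t)=\sum_{j<n}\epsilon^jA_j(t)+\epsilon^n\int_0^te^{isH/\hbar}\,QA_{n-1}(t-s)\,e^{-isH/\hbar}\,ds. \tag{8}$$

To verify this, differentiate $e^{isH/\hbar}\sum_{j<n}\epsilon^jA_j(t-s)e^{-isH/\hbar}$ in $s$ and use Eq. (4). All terms but the last cancel. At fixed particle number every operator except $\rho(h)$ is bounded, so the calculation is legitimate in the interaction picture.

Each application of $Q$ splits one factor into two. Successive propagators on a factor that is not split combine into one. Hence $A_j$ is a sum over binary trees with $j$ vertices and $2j+1$ edges, and each edge carries a single $e^{sL}$ with $0\le s\le t$. Equation (6) gives

$$|A_j(t)|\le C\|a\|\,G(t)\Theta(t)^j,\qquad \Theta(t)=\Big(1+\frac{Jt}\hbar\Big)G(t)^2. \tag{9}$$

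**Averages in the interacting state.** It remains to average polynomials. For $0\le\tau_1\le\dots\le\tau_l\le\beta$ let

$$E=\frac{\operatorname{Tr}\big[e^{-\tau_1H}\Phi(a_1)e^{-(\tau_2-\tau_1)H}\cdots\Phi(a_l)e^{-(\beta-\tau_l)H}\big]}{\operatorname{Tr}e^{-\beta H}} .$$

We prove that there are multilinear coefficients $E_j$ such that, uniformly in the $\tau_i$,

$$\Big|E-\sum_{j<n}\epsilon^jE_j\Big|\le C\epsilon^n\prod_i\|a_i\|,\qquad |E_j|\le C\prod_i\|a_i\|,\qquad E_j=0\ \text{ for } j+l \text{ odd}. \tag{10}$$

We may take $\beta=1$, $a_i=a_i^\dagger$ and $\|a_i\|\le1$. The proof has five steps. It uses the Hubbard–Stratonovich representation, as in [11], and Hölder's inequality for traces [12].

*(i) Gaussian representation.* Choose a partition of $[0,1]$ containing $1/2$ and the $\tau_i$. On an interval of length $\delta$, replace $e^{-\delta H}$ by $e^{-\delta\rho(h)}e^{-\delta W}$. Replace $\nu$ by a finitely supported probability measure with weights $\nu_\alpha$, keeping $h$ fixed. No constant below depends on these choices.

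The $\Phi(u_\alpha)$ commute, so

$$e^{-\delta W}=\mathbb E\,e^{i\Phi(\sigma)},\qquad \sigma=\sum_\alpha(J\delta\nu_\alpha)^{1/2}\xi_\alpha u_\alpha ,$$

with independent standard Gaussian variables $\xi$ for each interval. In the numerator of $E$, replace $\Phi(a_i)$ by $e^{iy_i\Phi(a_i)}$, with $y\in[-1,1]^l$. Divide by $\operatorname{Tr}e^{-\rho(h)}$ and call the result $\mathcal Z(y)$.

Let $\zeta$ run over all the $\sigma$ and the $y_ia_i$. Let $T$ be the one-particle operator obtained from $T_0=e^{-h}$ by inserting each unitary $e^{i\epsilon\zeta}$ at its time. The determinant formula for traces on Fock space gives

$$\mathcal Z(y)=\mathbb E\,w,\qquad w=e^{-i\epsilon\sum_\zeta\operatorname{Tr}\gamma\zeta}\det(1-X)^{-\eta},\qquad X=\eta(1-\eta T_0)^{-1}(T-T_0). \tag{11}$$

Hölder's inequality on Fock space shows that $|w|\le1$. This holds for every real value of $\epsilon$.

*(ii) Moments of $T$.* Write $T=\sum_j\epsilon^jT_j$ and $\|Y\|_p=(\operatorname{tr}|Y|^p)^{1/p}$. For all positive integers $p,q$ we claim

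$$\big(\mathbb E\|T_j\|_p^q\big)^{1/q}\le C^{j+1}/\sqrt{j!}\,, \tag{12}$$

with $C$ independent of $j$.

Split $T=T'T''$ at time $1/2$, and expand $[\operatorname{tr}(T_j'^\dagger T_j')^p]^q$ in monomials in $\xi$ and $y$. Each trace has total duration $p$. It is therefore at most $\operatorname{tr}e^{-ph}$ times the norms of the inserted operators, and $\operatorname{tr}e^{-ph}\le z_0^{p-1}(1+z_0)$.

Every monomial in $\xi$ has non-negative expectation. We thus obtain an upper bound by replacing each $iu_\alpha$ by $\sqrt2$ and each $iy_ia_i$ by $1$:

$$\mathbb E\|T'_j\|_{2p}^{2pq}\le(\operatorname{tr}e^{-ph})^q\;\mathbb E\bigg[\frac{(l+\sqrt{2J}\,\xi)^j}{j!}\bigg]^{2pq}.$$

Here $\xi$ is a single standard Gaussian variable. The $2pq$-th root of the last expectation is at most $(l+\sqrt{4Jpqj})^j/j!\le C^j/\sqrt{j!}$. The same bound holds for $T''$. Equation (12) follows from $T_j=\sum_iT'_iT''_{j-i}$ and Hölder's inequality.

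Consequently $X=O(\epsilon)$, and $X$ equals its Taylor polynomial of degree $n-1$ up to $O(\epsilon^n)$, in all the norms of Eq. (12).

*(iii) Expansion of the weight.* The event $\|X\|>1/2$ has probability at most $2^pN\,\mathbb E\|X\|_p^p\le C\epsilon^{p-2}$, for every $p$. Outside this event $w=e^F$, where

$$F=-i\epsilon\sum_\zeta\operatorname{Tr}\gamma\zeta+\eta N\sum_{p\ge1}\frac{\operatorname{tr}X^p}p .$$

The terms with $p\ge n+2$ sum to at most $2N\|X\|_{n+2}^{n+2}$. In the others we insert the expansion of $X$. The term linear in $\epsilon$ cancels the phase, because $(1-\eta T_0)^{-1}T_0=\gamma$. Hence, outside that event and in every $L^q$ norm,

$$F=F_2+\epsilon F_3+\dots+\epsilon^{n-1}F_{n+1}+O(\epsilon^n). \tag{13}$$

Each $F_j$ is a homogeneous polynomial of degree $j$ in $(\xi,y)$ and is bounded in every $L^q$. Its coefficients are normalized traces.

Letting $\epsilon\to0$ in $|w|\le1$, with $(\xi,y)$ and $\operatorname{tr}$ fixed, shows that $\operatorname{Re}F_2\le0$. Since also $\operatorname{Re}F\le0$, Taylor's formula gives

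$$\Big|e^F-e^{F_2}\sum_{j<n}\frac{(F-F_2)^j}{j!}\Big|\le\frac{|F-F_2|^n}{n!}.$$

Define $P_j$ by the formal identity $\sum_j\epsilon^jP_j=\exp(\epsilon F_3+\epsilon^2F_4+\cdots)$. The exceptional event contributes $O(\epsilon^n)$ to both $\mathbb E\,w$ and $\mathbb E\,P_je^{F_2}$. We obtain

$$\mathcal Z(y)=\sum_{j<n}\epsilon^jc_j(y)+O(\epsilon^n),\qquad c_j(y)=\mathbb E\,P_je^{F_2}. \tag{14}$$

The $c_j$ have bounded derivatives of all orders, because the $F_j$ are polynomials in $y$ of fixed degree. The substitution $\xi\to-\xi$ gives $c_j(-y)=(-1)^jc_j(y)$.

*(iv) Differentiation.* Let $\mathcal N$ be the number operator. At fixed particle number, $\|\Phi(a_i)\|\le\epsilon(\mathcal N+N)$. By Hölder's inequality in each sector, derivatives of $\mathcal Z$ of order $l+1$ are at most

$$\epsilon^{l+1}\langle(\mathcal N+N)^{l+1}\rangle_h\le C\epsilon^{-l-1}.$$

Let $f$ be the remainder in Eq. (14), taken at order $n'$. Comparison with a finite difference of step $\Delta\le1$ gives

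$$|\partial_1\cdots\partial_lf(0)|\le C\Delta^{-l}\epsilon^{n'}+C\Delta\,\epsilon^{-l-1}.$$

Choose $\Delta=\epsilon^{n+l+1}$ and $n'=n+l(n+l+1)$. The right side is then $O(\epsilon^n)$. So Eq. (14) may be differentiated term by term, which expands the numerator of $E$.

*(v) Normalization and limit.* At fixed particle number, $W$ is a bounded multiplication operator. Expanding in $W$ turns the discretized traces into Riemann sums for the Dyson series, dominated through Hölder's inequality. They converge as the mesh tends to zero and the discrete measures tend weakly to $\nu$. The sum over particle numbers is dominated as in step (iv).

The denominator $\mathcal Z(0)$ tends to $\operatorname{Tr}e^{-H}/\operatorname{Tr}e^{-\rho(h)}$. By the Peierls–Bogoliubov inequality this is at least $e^{-\langle W\rangle_h}\ge e^{-C}$. At $y=0$ the polynomial $F_2$ is real, since $h$ and $u_\alpha$ are real. Jensen's inequality then gives $c_0(0)\ge e^{-C}$. We may therefore divide the two expansions, and Eq. (10) follows along any subsequence on which the bounded coefficients converge.

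To see that the subsequence is irrelevant, take $R$ copies of the spin space, replacing $h,a_i,V$ by $h\otimes1,\ a_i\otimes1,\ V/R$. This *replication* changes $N$ to $RN$. It leaves $J$ and all normalized traces unchanged, and hence also the discretized coefficients. Every subsequential limit thus gives an asymptotic expansion of the same function of $R$. Such expansions are unique, so the coefficients converge. This proves Eq. (10).

**Expansion of the response.** Take all $\tau_i=0$, and write $E_j[A]$ for the coefficients of $\langle A\rangle$, with $E_j[1]=\delta_{j0}$. Equation (3) gives

$$-\frac i\hbar[A,\Phi(b)]=\pi_bA+\epsilon\,\delta_bA .$$

Both operations obey the Leibniz rule. The map $\delta_b$ replaces $\Phi(c)$ by $\Phi(-i[c,b]/\hbar)$, and $\pi_b$ replaces it by the number $-i\operatorname{tr}\gamma[c,b]/\hbar$. We define

$$\chi^{(j)}_{ab}(t)=N^{1-j}\Big(\sum_{i+l=2j}E_l[\pi_bA_i(t)]+\sum_{i+l=2j-1}E_l[\delta_bA_i(t)]\Big), \tag{15}$$

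$$S^{(j)}_{ab}(t)=N^{1-j}\sum_{i+l=2j}\big(E_l[A_i(t)\Phi(b)]-E_i[\Phi(a)]E_l[\Phi(b)]\big).$$

These require only the one-particle equation (5) and the Gaussian integrals (14).

The leading term is $\chi^{(0)}_{ab}=-i\operatorname{Tr}\gamma[e^{tL}a,b]/\hbar$. By Eq. (5) it satisfies $\chi^{(0)}=\chi_0+\chi^{(0)}V\chi_0$, where $\chi_0$ is the free response built from the Hartree orbitals. Thus $\chi^{(0)}$ is the RPA.

**Result 1.** *Assume Eq. (2), and let $\|a\|,\|b\|\le1$. For all $n\ge1$ and $t\ge0$,*

$$\hbar\Big|\chi_{ab}(t)-\sum_{j<n}\chi^{(j)}_{ab}(t)\Big|+\Big|S_{ab}(t)-\sum_{j<n}S^{(j)}_{ab}(t)\Big|\le C_n\,N\,G(t)\bigg(\frac{\Theta(t)^2}N\bigg)^{n}. \tag{16}$$

*The terms $\hbar\chi^{(j)}$ and $S^{(j)}$ obey the same bound with $n=j$.*

*Proof.* Insert Eq. (8), at order $2n$, into $\chi_{ab}$ and $S_{ab}$. Expand the average containing $\epsilon^iA_i$ to order $2n-i$ by Eq. (10). Odd powers of $\epsilon$ vanish by the parity rule, and the even powers give Eq. (15). By Eq. (9), the errors in $\hbar\chi$ and $S$ are at most $CN\epsilon^{2n}G\Theta^{2n}$.

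The remainder in Eq. (8) still contains the exact evolution. Because the Gibbs state is stationary, for any product $Y$ of fluctuation operators

$$|\langle e^{isH/\hbar}Ye^{-isH/\hbar}\Phi(b)\rangle|\le\langle YY^\dagger\rangle^{1/2}\langle\Phi(b)^\dagger\Phi(b)\rangle^{1/2},$$

and likewise in the opposite order. By Eq. (10), the right side is at most $C|Y|$, whatever the value of $s$. The remainder thus contributes at most

$$CN\epsilon^{2n}\int_0^t|QA_{2n-1}(s)|\,ds\le CN\epsilon^{2n}G\Theta^{2n}.$$

The bounds on the individual terms follow from Eqs. (9) and (10). ∎

**Semiclassical gas.** For smooth potentials the factors $1/\hbar$ in Eq. (16) can be removed. For $f=\int e^{i\mathbf k\cdot\mathbf r}\hat f(d\mathbf k)$ put $[f]_p=\int(1+|\mathbf k|)^p|\hat f|(d\mathbf k)$. We call $f$ regular if all $[f]_p$ are finite.

**Result 2.** *Fix $m$, $\beta$ and a measure $\nu$ with finite moments of all orders. Fix a trap $U$ equal to a positive definite quadratic form plus a regular function. Assume Eq. (2), $\hbar\le1$ and $N\hbar\ge c>0$. Then for regular functions $a,b$,*

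$$\Big|\chi_{ab}(t)-\sum_{j<n}\chi^{(j)}_{ab}(t)\Big|+\Big|S_{ab}(t)-\sum_{j<n}S^{(j)}_{ab}(t)\Big|\le C_ne^{C_nt}N^{1-n}[a]_{2n+3}[b]_1. \tag{17}$$

*The terms $\chi^{(j)}$ and $S^{(j)}$ obey the same bound with $n=j$. The constants may depend on the fixed data, but not on $N$ or $\hbar$.*

*Proof.* We use commutator norms of the kind employed in [13]. Let $\partial$ run over the $2d$ commuting derivations $[r_i,\cdot]/\hbar$ and $[p_i,\cdot]/\hbar$. For a one-particle operator $x$ put $\|x\|_{(p)}=\sum_{|\lambda|\le p}\|\partial^\lambda x\|$. From $\|[e^{i\mathbf k\cdot\mathbf r},x]\|\le\hbar|\mathbf k|\,\|x\|_{(1)}$ and the Leibniz rule,

$$\|[f,x]\|_{(p)}\le C\hbar\,[f]_{p+1}\|x\|_{(p+1)}. \tag{18}$$

The Hartree potential $J\int_\alpha u_\alpha\operatorname{tr}\gamma u_\alpha$ is regular, with uniform bounds. So for $|\lambda|\ge1$, the operator $\partial^\lambda h$ is affine in $\mathbf r,\mathbf p$ up to a regular function. Hence $\|[\partial^\lambda h,x]\|\le C\hbar\|x\|_{(1)}$.

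Apply $\partial^\lambda$ to $\dot x=Lx$, with $|\lambda|\le p$ and $p\ge1$. The result is $L_0\partial^\lambda x$ plus terms of norm at most $C\|x\|_{(p)}$. Since $e^{tL_0}$ is isometric, Gronwall's inequality gives

$$\|e^{tL}x\|_{(p)}\le e^{Ct}\|x\|_{(p)}.$$

These norms are finite a priori. This follows from the Dyson series about the quadratic part of $h$, which transforms $\mathbf r,\mathbf p$ linearly.

By Eq. (18), each $Q$ now costs one derivative and an integrable power of $|\mathbf k|$, but no factor $1/\hbar$. The weight of $A_j(t)$, computed with the norms $\|\cdot\|_{(1)}$, is therefore at most $Ce^{Ct}[a]_{j+1}$. The weights of $\pi_bA_j$ and $\delta_bA_j$ are at most $C[b]_1$ times this.

Repeat the proof of Result 1, using Eq. (8) at order $2n+2$. The only remaining factor $1/\hbar$ multiplies the remainder in $\chi$. It is absorbed by the extra factor $\epsilon^2\le\hbar/c$. ∎

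**Frequency dependence.** Put $\chi(\omega)=\int_0^\infty e^{i\omega t}\chi(t)\,dt$ and $\Gamma=\operatorname{Im}\omega>0$. The bound in Eq. (16) is a polynomial in $t$. It therefore carries over to $\chi(\omega)$, with $t$ replaced by $1/\Gamma$ and an extra factor $1/\Gamma$. In particular, each $\chi^{(j)}(\omega)$ is analytic and bounded in every half-plane $\Gamma\ge\Gamma_0>0$.

At $\omega=2\pi il/\beta\hbar$, with $l=1,2,\dots$, the exact $\chi$ is minus the Fourier coefficient of the connected imaginary-time correlation function. Equation (10) expands the latter. Replicating the system and comparing powers of $1/R$ shows that the two expansions agree term by term.

These frequencies violate the Blaschke condition, so a bounded analytic function is determined by its values there (compare [14]). Hence each $\chi^{(j)}(\omega)$ is the unique bounded continuation of the corresponding imaginary-time coefficient.

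We now compute the first correction for density probes. Write $1=(\mathbf r_1,\tau_1)$, and let $\Lambda_j(1,\dots,j)$ be the connected time-ordered density correlations in $\langle\cdot\rangle_h$. These are single particle loops, and $\Lambda_2=-\chi_0$. Since $\log w$ generates them,

$$\epsilon^{j-2}F_j=\frac{i^j}{j!}\Lambda_j(\phi+\psi,\dots,\phi+\psi).$$

Here $\psi$ is the source, and $\phi$ is the Gaussian field with covariance $V(\mathbf r-\mathbf r')\delta(\tau-\tau')$. The factor $e^{F_2}$ turns this covariance into the screened interaction

$$D=V(1-\chi_0V)^{-1}.$$

Completing the square replaces $\psi$ by $(1-V\chi_0)^{-1}\psi$ in the higher terms.

The part of $\log\mathcal Z$ quadratic in the source is $\frac12\psi\chi\psi$. Its first correction comes from the mean of $\epsilon^2F_4$ and half the second cumulant of $\epsilon F_3$. Wick's theorem gives $\chi^{(1)}=(1-\chi_0V)^{-1}\chi_1(1-V\chi_0)^{-1}$, with

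$$\begin{aligned}\chi_1(1,2)={}&\tfrac12\Lambda_4(1,2,3,4)D(3,4)\\&-\tfrac12\Lambda_3(1,3,4)D(3,5)D(4,6)\Lambda_3(5,6,2)\\&-\tfrac12\Lambda_3(1,2,3)D(3,4)\Lambda_3(4,5,6)D(5,6).\end{aligned}\tag{19}$$

Repeated arguments are integrated. The calculation is first done with the discretization of step (i). It passes to the limit because the loops are bounded and continuous in the times and in $\alpha$, and $\Lambda_2\ge0$ keeps the inverse in $D$ uniformly bounded.

**Result 3.** *Suppose either that $g\to\infty$ with $gV$, $\Gamma>0$ and all other data fixed, or that Result 2 applies and $\Gamma$ exceeds a constant depending on $n$. There are functions $\chi_j=O(N^{1-j})$, with $\chi_1$ the continuation of Eq. (19), such that for large $N$*

$$\boxed{\ \chi=\Pi_n\,[1-V\Pi_n]^{-1}+O(N^{1-n}),\qquad \Pi_n=\chi_0+\chi_1+\dots+\chi_{n-1}.\ } \tag{20}$$

*The estimates refer to matrix elements between bounded functions in the first case and regular functions in the second.*

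*Proof.* The operator $1+V\chi^{(0)}$ has the bounded inverse $1-V\chi_0$. Each factor $V$ is $J/N$ times an average over the probes $u_\alpha$, to which Eq. (16) or Eq. (17) applies. Thus $V(\chi-\chi^{(0)})=O(1/N)$.

The Neumann series about the RPA then converges for large $N$, and $\Pi=\chi(1+V\chi)^{-1}$ inherits an expansion in $1/N$. We call its terms $\chi_j$. The first two are $\chi_0$ and $(1-\chi_0V)\chi^{(1)}(1-V\chi_0)$. The same series applied to $\chi=\Pi(1-V\Pi)^{-1}$ shows that replacing $\Pi$ by $\Pi_n$ changes $\chi$ by $O(N^{1-n})$. ∎

## DISCUSSION

The first line of Eq. (19) contains the self-energy and exchange diagrams with a dynamically screened interaction. The second is the Aslamazov–Larkin term. The third is the shift of the Hartree potential caused by fluctuations. Keeping only the first line and replacing $D$ by $V$ gives the approximation of [1], with its Hartree insertions summed into $h$. The omitted terms are of the same order in $1/N$ as those retained.

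A constant potential shows that the omitted terms do not cancel. In that case $\chi^{(0)}=\chi_0$ and Eq. (19) becomes

$$\chi_1=-\tfrac12D_0\chi_0''+\tfrac12\beta D_0^2N''\chi_0',\qquad D_0=\frac V{\beta(1+VN')}.$$

Primes denote derivatives in $\mu$ at fixed Hartree potential. At low fugacity this reduces to $-\beta V\chi_0/[2(1+\beta J)^2]$, whereas the first-order term alone is $-\beta V\chi_0/2$. So first-order theory leaves a relative error of order $1/N$, as the RPA does. Equation (20) with $n=2$ has relative error $O(N^{-2})$.

Results 1 and 2 cover two standard limits.

- For many spin components, with $V\propto1/g$, Eq. (16) gives errors smaller than any power of $1/N$ for $t\le N^{1/6-\delta}$, for any $\delta>0$, on taking enough terms.
- For a Fermi gas with $g$, $\beta$, $\mu$, $U$ fixed and $V=\hbar^dv$, one has $N\asymp\hbar^{-d}$, and Eq. (2) holds. Result 2 then gives one power of $1/N$ per order in every dimension. For $d=3$, Result 1 also reaches $t\le N^{1/18-\delta}$. This is far beyond the logarithmic Ehrenfest time and needs no smoothness of the trap.

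In Result 1 the Bragg wave vector $\mathbf q$ is unrestricted.

The diagrams in Eq. (19) are not new [3, 4]. What is added here is the proof that they, and all their successors, describe the exact real-time response of the trapped Gibbs state. We know of no earlier such proof.

The closest rigorous works treat different quantities. Fröhlich, Knowles and Sohinger [5] expand the free energy of a many-component Bose gas on a torus, for a weak, pointwise non-negative potential. They mention the saddle-point method as a formal alternative. Equation (10) carries out that method for potentials with $\hat V\ge0$, without weak coupling and for both statistics. The all-order dynamical expansions of [6] and [7] start from factorized states and from condensates, respectively. Duerinckx and Saint-Raymond [8] derived the first collisional correction for a classical gas, for times up to a power of $N$. Like Duerinckx and Jabin [9], who treat singular forces at leading order, they use the invariance of the Gibbs measure to control remainders. That idea underlies our proof of Result 1. Le Bihan [15] obtained the quantum collisional correction for Boltzmann statistics on logarithmic times.

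The present estimates have limits. They exclude contact and Coulomb potentials and the condensed phase. The constants are not uniform as the temperature tends to zero. The series is shown to be asymptotic, with no claim of convergence, and the time exponents are not claimed to be optimal.

## REFERENCES

1. R. Bala, J. Bosse and K. N. Pathak, arXiv:1110.1989 (2011).
2. D. J. W. Geldart and R. Taylor, Can. J. Phys. **48**, 155 (1970).
3. D. F. DuBois, Ann. Phys. (N.Y.) **7**, 174 (1959); **8**, 24 (1959).
4. Y. B. Kim, A. Furusaki, X.-G. Wen and P. A. Lee, Phys. Rev. B **50**, 17917 (1994).
5. J. Fröhlich, A. Knowles and V. Sohinger, arXiv:2612.39487 (2026).
6. T. Paul and M. Pulvirenti, arXiv:1710.03618 (2017).
7. L. Boßmann, S. Petrat, P. Pickl and A. Soffer, arXiv:1912.11004 (2019).
8. M. Duerinckx and L. Saint-Raymond, arXiv:1911.10151 (2019).
9. M. Duerinckx and P.-E. Jabin, arXiv:2605.28979 (2026).
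10. H. Mori, Prog. Theor. Phys. **33**, 423 (1965).
11. J. Fröhlich, A. Knowles, B. Schlein and V. Sohinger, arXiv:2001.01546 (2020).
12. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, Providence, 2005.
13. N. Benedikter, M. Porta and B. Schlein, Commun. Math. Phys. **331**, 1087 (2014).
14. G. Baym and N. D. Mermin, J. Math. Phys. **2**, 232 (1961).
15. C. Le Bihan, arXiv:2501.06544 (2025).
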